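\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate,1]{label={\rm(\arabic*)}}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
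\newcommand{\one}{\mathbf 1}

\title[Total positivity in quantum K-theory]{Total positivity in the quantum K-theory\\ of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schubert structure constants of the quantum K-ring of $G/P$ alternate in sign. We prove that, nevertheless, over each nonnegative value of the quantum parameters this ring has exactly one real point at which all Schubert classes are nonnegative. On the unit cube, and only there, this point is the expected Euler characteristic on a random Schubert variety. For simply laced $G$ we identify the nonnegative points with the totally nonnegative part, in the sense of Lusztig, of a multiplicative Peterson variety. This extends to quantum K-theory results of Rietsch and of Lam and Rietsch. For complete flag manifolds it selects a distinguished solution of the quantum K-Whitney relations.
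\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A presentation of a quantum ring is a system of equations, and one would like to understand its solutions. For the quantum cohomology of flag manifolds a basic result in this direction is due to Rietsch \cite{Rie}. The real solutions at which the Schubert classes and the quantum parameters are nonnegative are parametrized by the quantum parameters, and under Peterson's presentation they are exactly the totally nonnegative matrices. Lam and Rietsch \cite{LR} extended this to all Lie types. The starting point is the Perron--Frobenius theorem, which applies because Gromov--Witten invariants are nonnegative.

Our goal is to prove the corresponding statements for the quantum K-ring $\QK(X)$ of Givental and Lee \cite{Giv,Lee}, where $X=G/P$. Presentations of this ring are known for the partial flag manifolds of type A \cite{GMSXZZ,HK} and for $G/B$ \cite{Toda}. However, the ring is not graded, and its structure constants alternate in sign, by a recent theorem of Buch, Chaput, Mihalcea and Perrin \cite{BCMP26}. So the multiplication table gives no reason to expect a point at which the Schubert classes $\cO^w$ are positive. Let $q_i$, $i\in I^P$, be the quantum parameters.

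\begin{thm}\label{thm:A}
Let $X=G/P$ be any flag variety.
\begin{enumerate}
\item For each $p\in\R_{\ge0}^{I^P}$ there is exactly one ring homomorphism $\phi_p\colon\QK(X)\to\R$ such that $\phi_p(q_i)=p_i$ for all $i$ and $\phi_p(\cO^w)\ge0$ for all $w$. It depends continuously on $p$.
\item There is a probability measure $\mu_p$ on the set of Schubert varieties $X_w$ such that
\[ \phi_p(a)=\sum_w\mu_p(w)\,\chi(X_w,a)\qquad\text{for all }a\in\K(X) \]
if and only if $p\in[0,1]^{I^P}$.
\end{enumerate}
\end{thm}

At $p=0$ the random Schubert variety is a point and $\phi_p$ is the rank. At $p=\one=(1,\dots,1)$ it is $X$, and $\phi_p$ is the Euler characteristic homomorphism of Buch, Chung, Li and Mihalcea \cite{BCLM}. For $p>0$ the theorem also holds equivariantly; see Theorems~\ref{thm:open} and~\ref{thm:cube}. The nonnegative points of $G/P$ form the slice of those of $G/B$ on which the missing quantum parameters equal $1$. It therefore suffices to describe them for $G/B$.

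Let $\iota_1,\dots,\iota_r\colon\SL_2\to G$ be the homomorphisms attached to the simple roots by a pinning, and let $U_{\ge0}$ be Lusztig's totally nonnegative part of the unipotent radical $U$ of $B$. Set
\begin{equation}\label{eq:g}
g(l,m)=\iota_1\begin{pmatrix}l_1&l_1m_1-1\\1&m_1\end{pmatrix}\cdots\iota_r\begin{pmatrix}l_r&l_rm_r-1\\1&m_r\end{pmatrix},\qquad l,m\in\C^r.
\end{equation}
The element $u=g(\one,\one)$ is regular unipotent. We define the \emph{multiplicative Peterson variety} by
\[ \cP=\{N\in U: N^{-1}uN=g(l,m)\text{ for some }l,m\}. \]
(Replacing the product \eqref{eq:g} by a sum in the Lie algebra gives the affine chart of the usual Peterson variety.) The parameters $l$ and $m$ are regular functions on $\cP$.

\begin{thm}\label{thm:B}
Let $G$ be simply laced and $X=G/B$. The functions $p_i=1-l_im_i$ define a homeomorphism $\cP\cap U_{\ge0}\to\R^r_{\ge0}$. At the point lying over $p$ we have $l_i=\phi_p(1-\cO^{s_i})$ for all $i$.
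\end{thm}

The proof of Theorem~\ref{thm:A} applies the Perron--Frobenius theorem to the elements $(1-q_i)(1-\cO^{s_i})^{-1}$ in place of the Schubert divisors. These elements are polynomial in $q$ and act by nonnegative matrices, by the Chevalley formula for semi-infinite flag manifolds \cite{KNS,LNS} and Kato's theorem \cite{Kat1}. This is done in Sections~\ref{sec:PF}--\ref{sec:points}.

Theorem~\ref{thm:B} is proved in Section~\ref{sec:TP}. The substitute for the grading is a symmetry of $\QK(G/B)$ coming from the recursion of Braverman and Finkelberg \cite{BF} for the $J$-function. We show that it preserves the nonnegative points and contracts them to the origin. Following an orbit expresses the corresponding point of $\cP$ as an infinite product of totally nonnegative elements, and a convexity argument shows that there are no other totally nonnegative points. In Section~\ref{sec:Whitney} we specialize to $\Fl(n)$, where $N$ is a matrix of the generators in the Whitney presentation of \cite{GMSXZZ}, and we work out $\Fl(3)$. Related work is discussed at the end of Section~\ref{sec:TP}.

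Two things are not proved here. We do not obtain Theorem~\ref{thm:B} for groups that are not simply laced. We also do not obtain a positive rule for the structure constants of $\QK(X)$, comparable to the one found by Hodges and Yin \cite{HY} for the cohomology of $\Fl(n)$.

\section{About nonnegative characters}\label{sec:PF}

A \emph{character} of a commutative ring is a ring homomorphism to $\C$; characters of real algebras are understood to be $\R$-linear. A nonnegative square matrix is \emph{irreducible} if the directed graph of its nonzero entries is strongly connected. By the Perron--Frobenius theorem \cite[Chapter~1]{Sen}, the spectral radius of such a matrix is a simple root of its characteristic polynomial and has positive left and right eigenvectors. Up to scalars, these are the only nonnegative eigenvectors. The next lemma is the argument used in \cite{Rie}.

\begin{lemma}\label{lem:PF}
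Let $A$ be a commutative real algebra with a finite basis containing $1$. Suppose that multiplication by $M\in A$ has a nonnegative irreducible matrix, with spectral radius $\rho$. Then:
\begin{enumerate}
\item There is a unique character $\phi$ with $\phi(M)=\rho$. It is positive on the basis, and no other character is nonnegative on the basis.
\item There is $\varepsilon\in A$ with positive coordinates such that $a\varepsilon=\phi(a)\varepsilon$ for all $a\in A$.
\item If multiplication by $M'\in A$ has a nonnegative matrix, then $|\psi(M')|\le\phi(M')$ for every character $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon$ be a positive vector with $M\varepsilon=\rho\varepsilon$. Since $A$ is commutative and $\rho$ is simple, $a\varepsilon=\phi(a)\varepsilon$ for a real character $\phi$. Any character $\psi$ is a left eigenvector of $M$ with eigenvalue $\psi(M)$. Hence a character with $\psi(M)=\rho$ is a multiple of the positive left eigenvector. The multiple is determined by $\psi(1)=1$, and it is positive. If $\psi$ is nonnegative on the basis, then $\psi(\varepsilon)>0$, and $\psi(a)\psi(\varepsilon)=\phi(a)\psi(\varepsilon)$ gives $\psi=\phi$. Finally, $\phi$ is a positive eigenvector of the nonnegative matrix of $M'$, so its eigenvalue is the spectral radius of that matrix.
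\end{proof}

\section{Positive operators in equivariant quantum K-theory}\label{sec:QK}

\subsection{Preliminaries}
Let $G$ be a simple, simply connected complex group of rank $r$, and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. Write $B^-$ for the opposite Borel subgroup. The simple reflections $s_i$ and fundamental weights $\omega_i$ are indexed by $I=\{1,\dots,r\}$, and $I^P$ is the set of $i$ with $s_i\notin W_P$. Let $W^P$ be the set of minimal representatives of $W/W_P$.

For $w\in W^P$ let $X_w=\overline{BwP/P}$ and $X^w=\overline{B^-wP/P}$. Their structure sheaves $\cO_w$ and $\cO^w$ form two bases of $\K_T(X)$ over $\K_T(\pt)$, each containing $1$. We write $\chi(X_w,a)$ for the equivariant Euler characteristic of the restriction of $a$, and $\chi(a)=\chi(X,a)$. Recall that $\chi(X_w,\cO^v)$ is $1$ if $v\le w$ and $0$ otherwise.

The quantum product on $\widehat{\QK}_T(X)=\K_T(X)[\![q]\!]$ is defined from the K-theoretic Gromov--Witten invariants by
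\[ (\!(a\star b,c)\!)=\sum_dq^d\langle a,b,c\rangle_d,\qquad (\!(a,b)\!)=\sum_dq^d\langle a,b,1\rangle_d. \]
Products of Schubert classes are polynomial in $q$ \cite{ACT,Kat1}. Throughout, $\QK_T(X)$ denotes the subring $\K_T(X)[q]$, and we omit $T$ for the nonequivariant rings. We use three further facts.

\begin{enumerate}[label={\rm(F\arabic*)}]
\item Give $q^d\cO^w$ the degree $\ell(w)+\int_dc_1(T_X)$. In $\QK(X)$ all terms of $\cO^v\star\cO^w$ have degree at least $\ell(v)+\ell(w)$, and the terms of that degree have the same coefficients as in quantum cohomology \cite[Section~5.1]{BM}.
\item There is a surjective $\K_T(\pt)$-algebra homomorphism $\pi\colon\QK_T(G/B)\to\QK_T(G/P)$ which is the pushforward on $\K_T(G/B)$, fixes $q_i$ for $i\in I^P$, and sends the other $q_i$ to $1$ \cite{Kat2}. It sends Schubert classes to Schubert classes.
\item The curve neighborhood $\Gamma_d(X_v)=\ev_1(\ev_2^{-1}X_v)$ is a $B$-stable Schubert variety, and $\langle a,\cO_v,1\rangle_d=\chi(\Gamma_d(X_v),a)$ \cite{BCMP13,BCLM}.
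\end{enumerate}
Extend $\chi$ linearly over $\Z[q]$. Applying (F3) to both sides of $(\!(a\star\cO_v,1)\!)=(\!(a,\cO_v)\!)$ gives, as in \cite{BCLM},
\begin{equation}\label{eq:chi}
\chi(a\star\cO_v)=\prod_{i\in I^P}(1-q_i)\sum_{d\ge0}q^d\,\chi(\Gamma_d(X_v),a),\qquad a\in\K_T(X).
\end{equation}

\subsection{The elements $M_i$}
For $i\in I$ let $L_i=1-\cO^{s_i}\in\K_T(G/B)$. Up to a character of $T$, this is the class of the dual of the $i$th fundamental line bundle. It is therefore a unit of $\widehat{\QK}_T(G/B)$, and we define $M_i$ by
\begin{equation}\label{eq:LM}
L_i\star M_i=1-q_i.
\end{equation}

\begin{thm}[Kato--Naito--Sagaki, Lenart--Naito--Sagaki, Kato]\label{thm:Chev}
For all $i\in I$ and $v\in W$, the product $M_i\star\cO^v$ is a finite sum of terms of the form $e^\lambda q^d\cO^w$, where $e^\lambda$ is a character of $T$. In particular $M_i\in\QK_T(G/B)$.
\end{thm}

This is read off from the literature as follows. Kato's isomorphism \cite{Kat1} identifies $q^d\cO^w$ with the semi-infinite Schubert class indexed by $wt_d$. Up to a character, it identifies $L_i^{-1}\star$ with the tensor product by the line bundle of a fundamental weight. Formula \cite[Theorem~33]{LNS} for the dominant weight $\omega_i$ has no signs. It is a sum over a finite set of admissible subsets and over the partitions $(k)$, $k\ge0$. When the loop rotation parameter is set to $1$, the partition $(k)$ only contributes the factor $q_i^k$. These factors add up to $(1-q_i)^{-1}$.

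We also write $M_i$ for $\pi(M_i)\in\QK_T(G/P)$, and we set $M=\sum_{i\in I}M_i$. Relation \eqref{eq:LM} holds in $\QK_T(G/P)$ for $i\in I^P$.

On $G/B$ each $q_i$ has degree $2$, and nonequivariantly $M_i=(1-q_i)\sum_{k\ge0}(\cO^{s_i})^{\star k}$. By (F1) and the quantum Chevalley formula \cite{FW}, in $\QK(G/B)$ we have
\begin{equation}\label{eq:first}
(M_i-1)\star\cO^v=\sum_\beta\langle\omega_i,\beta^\vee\rangle\,\cO^{vs_\beta}+\sum_\gamma\langle\omega_i,\gamma^\vee\rangle\,q^{\gamma^\vee}\cO^{vs_\gamma}+\cdots.
\end{equation}
The sums run over the positive roots for which the displayed term has degree $\ell(v)+1$. The omitted terms have higher degree and, by Theorem~\ref{thm:Chev}, nonnegative coefficients. Taking the $i$th simple root shows that $\cO^{vs_i}$ or $q_i\cO^{vs_i}$ occurs in \eqref{eq:first}.

Let $T_{>0}\subset T$ be the subgroup on which all characters of $T$ are positive. For $t\in T_{>0}$ and $p\in\R^{I^P}$, let $A_{t,p}$ be the real algebra obtained from $\QK_T(X)$ by evaluating $\K_T(\pt)$ at $t$ and setting $q=p$. Inequalities between vectors are meant coordinatewise.

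\begin{lemma}\label{lem:irr}
Let $t\in T_{>0}$ and $p>0$. In each of the bases $\{\cO^w\}$ and $\{\cO_w\}$ of $A_{t,p}$, the matrix of every $M_i$ is nonnegative and the matrix of $M$ is irreducible.
\end{lemma}

\begin{proof}
Consider first $G/B$ and the basis $\{\cO^w\}$. Nonnegativity is Theorem~\ref{thm:Chev}, which also shows that the set of nonzero entries does not depend on $t$. By \eqref{eq:first} the graph of $M$ contains all edges $v\to vs_i$, so it is strongly connected.

Left translation by the longest element $w_0$ is a ring automorphism of $\QK_T(G/B)$ which permutes the characters of $T$ and sends $\cO^w$ to $\cO_{w_0w}$. It multiplies each $L_i$, and hence each $M_i$, by a character. This gives the claim for $\{\cO_w\}$.

By (F2), the matrices for $G/P$ are nonnegative, and the graph of $M$ for $G/P$ is the image of the one for $G/B$.
\end{proof}

\begin{lemma}\label{lem:nil}
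The class $\cO^{s_i}$ is nilpotent in $\QK(G/B)/(q_i)$.
\end{lemma}

\begin{proof}
This class is pulled back from $G/P_i$, where $P_i$ is the maximal parabolic subgroup with $I^{P_i}=\{i\}$. Stable maps with $d_i=0$ are contracted in $G/P_i$. For these degrees $\ev_1^*\cO^{s_i}=\ev_2^*\cO^{s_i}$, and so $\langle\cO^{s_i},a,b\rangle_d=\langle1,\cO^{s_i}\cdot a,b\rangle_d$. Thus $\cO^{s_i}\star a\equiv\cO^{s_i}\cdot a$ modulo $q_i$. Finally, $\cO^{s_i}$ is nilpotent in $\K(G/B)$.
\end{proof}

\section{The nonnegative points of the quantum K-ring}\label{sec:points}

In this section $X=G/P$ is arbitrary, and we prove Theorem~\ref{thm:A}.

\begin{thm}\label{thm:open}
For $t\in T_{>0}$ and $p>0$, the algebra $A_{t,p}$ has a unique character $\phi_{t,p}$ which is nonnegative on all $\cO^w$. It is positive on all $\cO^w$ and all $\cO_w$, and it is real analytic in $(t,p)$. Every character $\psi$ of $A_{t,p}$ satisfies $|\psi(M_i)|\le\phi_{t,p}(M_i)$, and $\psi(M)=\phi_{t,p}(M)$ only if $\psi=\phi_{t,p}$.
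\end{thm}

\begin{proof}
By Lemma~\ref{lem:irr} we may apply Lemma~\ref{lem:PF} to both Schubert bases. The two resulting characters send $M$ to its spectral radius, so they are equal. An eigenvector belonging to a simple eigenvalue depends analytically on the matrix.
\end{proof}

Let $\cY_{\ge0}(X)$ be the set of real characters of $\QK(X)$ which are nonnegative on all $q_i$ and all $\cO^w$. These values embed it as a closed subset of a Euclidean space. The next statement is Theorem~\ref{thm:A}(1).

\begin{thm}\label{thm:closed}
The map $q\colon\cY_{\ge0}(X)\to\R_{\ge0}^{I^P}$ is a homeomorphism.
\end{thm}

\begin{proof}
Each $\cO^w$ is integral over $\Z[q]$, so the map is proper. Its image is closed, and it contains the open orthant by Theorem~\ref{thm:open}. It remains to prove injectivity. Composition with $\pi$ embeds $\cY_{\ge0}(X)$ in $\cY_{\ge0}(G/B)$, so we may assume $X=G/B$.

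Let $\phi\in\cY_{\ge0}(G/B)$ lie over $p$, and let $W'\subset W$ be generated by the $s_i$ with $p_i>0$. We claim that $\phi(\cO^w)=0$ for $w\notin W'$. Choose $i$ with $p_i=0$ and $w\notin W_{P_i}$. Lemma~\ref{lem:nil} and \eqref{eq:LM} give $\phi(M_i)=1$. Write $w=w_1w_2$ with $1\ne w_1\in W^{P_i}$ and $w_2\in W_{P_i}$. Choose a simple reflection $s$ with $sw_1<w_1$, and put $v=sw$. Then $\ell(v)=\ell(w)-1$, and $v$ and $w$ lie in different cosets of $W_{P_i}$. Hence $w=vs_\beta$ with $\langle\omega_i,\beta^\vee\rangle>0$, so $\cO^w$ occurs in \eqref{eq:first}. Now $\phi$ kills the left side of \eqref{eq:first} and is nonnegative on every term of the right side. The claim follows.

Consequently $(\phi(\cO^w))_{w\in W'}$ is a nonnegative eigenvector of the submatrix of $M$, at $q=p$, with rows and columns in $W'$. This submatrix is irreducible, because its graph contains the edges $v\to vs_i$ with $p_i>0$. The eigenvector is therefore unique up to a scalar, which is fixed by $\phi(1)=1$.
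\end{proof}

We write $\phi_p$ for the point of $\cY_{\ge0}(X)$ over $p$. By uniqueness, $\phi_p\circ\pi$ is the point of $\cY_{\ge0}(G/B)$ over the vector obtained from $p$ by setting the missing coordinates equal to $1$. Also by uniqueness, $\phi_0$ is the rank and $\phi_{\one}$ is the homomorphism $\chi$ of \cite{BCLM}.

\begin{thm}\label{thm:cube}
Let $t\in T_{>0}$ and $p\in(0,1)^{I^P}$. There is a unique probability measure $\mu_{t,p}$ on $W^P$ such that
\[ a\longmapsto\sum_w\mu_{t,p}(w)\,\chi(X_w,a)(t) \]
is a character of $A_{t,p}$. This character is $\phi_{t,p}$, and $\mu_{t,p}$ has full support.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:PF} and~\ref{lem:irr} there is an element $\varepsilon=\sum_vc_v\cO_v$ with $c_v>0$ and $a\star\varepsilon=\phi_{t,p}(a)\varepsilon$ for all $a$. Scale it so that $\chi(\varepsilon)=\sum_vc_v=1$. The coefficients of the series in \eqref{eq:chi} take finitely many values, so the series converges at $q=p$. Therefore
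\[ \phi_{t,p}(a)=\chi(a\star\varepsilon)=\sum_{v}\sum_{d\ge0}\Bigl(c_v\prod_{i\in I^P}(1-p_i)p_i^{d_i}\Bigr)\,\chi(\Gamma_d(X_v),a)(t). \]
The weights in parentheses are positive and add up to $1$. Let $\mu_{t,p}(w)$ be the total weight of the pairs $(v,d)$ with $\Gamma_d(X_v)=X_w$. It is positive because of the pair $(w,0)$.

Conversely, a character given by a probability measure is nonnegative on every $\cO^v$, so it equals $\phi_{t,p}$. It determines the measure, because the functionals $\chi(X_w,-)$ form a basis of the dual space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The coordinates of $\phi_p$ in the basis of functionals $\chi(X_w,-)$ are continuous in $p$, and their sum is $\phi_p(1)=1$. They are positive on the open cube by Theorem~\ref{thm:cube}, hence nonnegative on the closed cube. Conversely, if they are nonnegative, then $\phi_p(\cO^{s_i})\le1$. Thus $1-p_i=\phi_p(L_i)\phi_p(M_i)\ge0$.
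\end{proof}

\begin{example}
For $X=\mathbb P^{n-1}$ we have $\QK(X)=\Z[h,q]/(h^n-q)$, with Schubert classes $1,h,\dots,h^{n-1}$, and $\phi_p(h)=p^{1/n}$. For $p\le1$ the random Schubert variety is a linear space which has dimension at least $j$ with probability $p^{j/n}$, for $0\le j\le n-1$.
\end{example}

\begin{remark}
By \cite{BCMP26}, the basis $(-1)^{\ell(w)}\cO^w$ of $\QK(G/B)$ has nonnegative structure constants. Lemma~\ref{lem:PF}, applied to this basis and to $-\sum_i\cO^{s_i}$, gives for $p>0$ a second real character, whose values on the Schubert classes alternate in sign. On $\mathbb P^1$ it sends $h$ to $-\sqrt p$. We do not use it.
\end{remark}

\section{Total positivity}\label{sec:TP}

In this section $G$ is simply laced, $X=G/B$, and all rings are nonequivariant. Let $C=(c_{ij})$ be the Cartan matrix, which is symmetric and positive definite. We write $i\sim j$ if $c_{ij}=-1$. For $p,m\in\R^r$ with all $m_i\ne0$, define $\Phi(p,m)=(p',m')$ by
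\begin{equation}\label{eq:Phi}
p_i'=p_i\prod_jm_j^{-c_{ij}},\qquad m_i'=m_i(1-p_i').
\end{equation}
We will find this map both in the quantum K-ring and in the group $G$.

\subsection{A symmetry of the quantum K-ring}
Let $J=\sum_{d\ge0}q^dJ_d$ be the small K-theoretic $J$-function of $X$, normalized by $J_0=1$. It lies in $\mathcal V=(\K(X)\otimes\Q(z))[\![q]\!]$, where $z$ is the loop rotation parameter. Let $\hat L_i$ be the operator on $\mathcal V$ given by $q^da\mapsto z^{d_i}q^d\,L_i\cdot a$. We need the following two results.

\begin{enumerate}[label={\rm(J\arabic*)}]
\item (Braverman--Finkelberg \cite[Section~1]{BF}.) Put $(z)_d=\prod_i\prod_{k=1}^{d_i}(1-z^k)$. Then, with products taken in $\K(X)$,
\[ J_d=\sum_{0\le e\le d}\frac{z^{e\cdot Ce/2}\prod_iL_i^{(Ce)_i}}{(z)_{d-e}}\,J_e. \]
\item (Iritani--Milanov--Tonita \cite[Section~2]{IMT}; Anderson--Chen--Tseng \cite{ACT} for the last assertion.) There is a $\Q(z)[\![q]\!]$-linear automorphism $S$ of $\mathcal V$, congruent to the identity modulo $q$, with $S(1)=J$. The operators $S^{-1}\hat L_i^{\pm1}S$ preserve $\cK=(\K(X)\otimes\Q[z^{\pm1}])[\![q]\!]$. On $\cK/(z-1)\cK$, the operator $S^{-1}\hat L_iS$ is quantum multiplication by $L_i$.
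\end{enumerate}
We write $\widehat{\QK}(X)_\Q$ for $\cK/(z-1)\cK$ with the quantum product.

\begin{prop}\label{prop:delta}
There is a ring endomorphism $\delta$ of $\widehat{\QK}(X)_\Q$ such that
\[ \delta(q_i)=q_i\prod_jM_j^{-c_{ij}},\qquad\delta(M_i)=M_i\star(1-\delta(q_i)), \]
where all products are quantum products.
\end{prop}

\begin{proof}
Let $\cD$ be the ring of operators on $\mathcal V$ of the form $\sum_dq^df_d(z,\hat L_1,\dots,\hat L_r)$, where the $f_d$ are Laurent polynomials over $\Q$. The operator determines the $f_d$, as one sees by applying it to all monomials $q^e$ and taking ranks. The classes $L_i^{\pm1}$ generate $\K(X)$; see \cite[Section~3.2]{GMSXZZ}. Hence the map $\cD\to\cK$, $D\mapsto S^{-1}DJ$, is surjective modulo $q$, and by completeness it is surjective. By (J2) it induces a ring isomorphism
\[ \cD/\bigl(\Ann(J)+(z-1)\cD\bigr)\cong\widehat{\QK}(X)_\Q,\qquad\hat L_i\longmapsto L_i,\quad q_i\longmapsto q_i. \]
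Note that $\cD/(z-1)\cD$ is commutative.

Let $\Gamma$ be the operator that multiplies the coefficient of $q^e$ by $z^{e\cdot Ce/2}\prod_iL_i^{(Ce)_i}$, and let $\Psi$ be multiplication by $\sum_dq^d/(z)_d$. Both are invertible, and (J1) says that $\Theta=\Psi\Gamma$ fixes $J$. The operator $\Gamma$ commutes with $\hat L_i$, and $\Psi$ commutes with $q_i$. Moreover
\[ \Gamma q_i\Gamma^{-1}=z\,q_i\prod_j\hat L_j^{c_{ij}},\qquad\Psi\hat L_i\Psi^{-1}=(1-q_i)^{-1}\hat L_i. \]
The first identity is checked on monomials. The second holds because the substitution $q_i\mapsto zq_i$ multiplies the series $\Psi$ by $1-q_i$. Thus conjugation by $\Theta$ maps $\cD$ into itself. It fixes $z$, and it preserves $\Ann(J)$ because $\Theta J=J$. So it induces an endomorphism $\delta$ of $\widehat{\QK}(X)_\Q$. We get $\delta(L_i)=L_i/(1-q_i)=M_i^{-1}$ and the stated value of $\delta(q_i)$. The value of $\delta(M_i)$ follows from \eqref{eq:LM}.
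\end{proof}

For $p\ge0$ put $\mathbf m_i(p)=\phi_p(M_i)$. These functions are continuous, $\mathbf m(p)\ge\one$ by \eqref{eq:first}, and $\mathbf m(0)=\one$. The next proposition says that $\delta$ preserves the nonnegative points.

\begin{prop}\label{prop:preserve}
Let $p\ge0$ and $(p',m')=\Phi(p,\mathbf m(p))$. Then $m'=\mathbf m(p')$.
\end{prop}

\begin{proof}
By continuity we may assume $p>0$, and then $p'>0$. Let $f$ be a polynomial with rational coefficients such that $f(q,M_1,\dots,M_r)=0$ in $\QK(X)\otimes\Q$. Apply $\delta$ and multiply by a large power of $\prod_iM_i$. The result is an identity in $\QK(X)\otimes\Q$, and applying $\phi_p$ to it gives $f(p',m')=0$. Hence $(p',m')$ defines a character of the subring generated by the $q_i$ and $M_i$. The whole ring is integral over this subring, so the character extends to a character $\psi$ of $A_{1,p'}$. In particular $\sum_im_i'$ is an eigenvalue of $M$ at $q=p'$. By Theorem~\ref{thm:open}, it suffices to show that it is the spectral radius $\rho(p')$.

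The set of $p>0$ with $\sum_im_i'=\rho(p')$ is closed in the open orthant. It is also open, because $\rho(p')$ is a simple eigenvalue and $\sum_im_i'$ is an eigenvalue depending continuously on $p$. It remains to show that this set is not empty.

For $\eta>0$, let $H(\eta,y)$ be the matrix of $(M-r)/\eta$ at $q=\eta^2y$, in the basis $\eta^{-\ell(w)}\cO^w$. By \eqref{eq:first} its entries are polynomials in $\eta$ and $y$ with nonnegative coefficients, and $H(0,\one)$ is irreducible. Let $\lambda$ be the spectral radius of $H(0,\one)$. Since $\lambda$ is simple, for $(\eta,y)$ near $(0,\one)$ with $\eta>0$ the only eigenvalue of $H(\eta,y)$ near $\lambda$ is its spectral radius.

Take $p=\eta^2\one$ and let $\eta\to0$. Then $\sum_i(\mathbf m_i(p)-1)/\eta\to\lambda$. By \eqref{eq:Phi} we have $p'=\eta^2y$ with $y\to\one$, and $m_i'=\mathbf m_i(p)+O(\eta^2)$. So the eigenvalue $\sum_i(m_i'-1)/\eta$ of $H(\eta,y)$ also tends to $\lambda$. For small $\eta$ it is therefore the spectral radius, which means that $\sum_im_i'=\rho(p')$.
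\end{proof}

\subsection{Admissible orbits}
Let $(p(k),m(k))$, $k\ge0$, be a forward orbit of $\Phi$ with $m(k)>0$ for all $k$. Set $\tau_i(k)=m_i(0)\cdots m_i(k-1)$, so that $\tau_i(0)=1$. Then \eqref{eq:Phi} gives
\begin{equation}\label{eq:tau}
p_i(k)=p_i(0)\prod_j\tau_j(k)^{-c_{ij}},\qquad\frac{\tau_i(k+1)\,\tau_i(k-1)}{\tau_i(k)^2}=1-p_i(k)\quad(k\ge1).
\end{equation}
We call such an orbit \emph{admissible} if $p(0)\ge0$ and $\frac1k\log\tau_i(k)\to0$ for all $i$.

\begin{prop}\label{prop:orbit}
For $p\ge0$, the orbit of $(p,m)$ is admissible if and only if $m=\mathbf m(p)$. In that case $p(k)\to0$, and each $m_i(k)$ decreases to $1$.
\end{prop}

\begin{proof}
If $m=\mathbf m(p)$, then Proposition~\ref{prop:preserve} gives $m(k)=\mathbf m(p(k))\ge\one$ for all $k$. Since $p(k)\ge0$, the sequence $m_i(k)$ is nonincreasing, so it has a positive limit. Hence $p_i(k+1)=1-m_i(k+1)/m_i(k)\to0$, and $m(k)\to\mathbf m(0)=\one$. The orbit is admissible.

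It remains to show that two admissible orbits with the same $p(0)$ are equal. Mark the second one by a tilde, and let $v(k)\in\R^r$ have coordinates $\log\tau_i(k)-\log\tilde\tau_i(k)$. By \eqref{eq:tau}, for $k\ge1$,
\[ v_i(k+1)-2v_i(k)+v_i(k-1)=\log\frac{1-p_i(k)}{1-\tilde p_i(k)},\qquad p_i(k)=\tilde p_i(k)\,e^{-(Cv(k))_i}. \]
Since $0\le p_i(k),\tilde p_i(k)<1$, the product of this second difference with $(Cv(k))_i$ is nonnegative. Sum over $i$, and use the scalar product $\langle v,v'\rangle=v\cdot Cv'$ and its norm:
\[ 2\|v(k)\|^2\le\langle v(k),v(k+1)+v(k-1)\rangle\le\|v(k)\|\bigl(\|v(k+1)\|+\|v(k-1)\|\bigr). \]
So the sequence $\|v(k)\|$ is convex. As $v(0)=0$, this gives $\|v(k)\|\ge k\|v(1)\|$. But $v(k)/k\to0$, so $v(1)=0$, that is, $m(0)=\tilde m(0)$.
\end{proof}

\subsection{The multiplicative Peterson variety}
Let $x_i(s)=\iota_i\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $y_i(s)=\iota_i\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$, so that $u=y_1(1)\cdots y_r(1)$. The monoids $U_{\ge0}$ and $U^-_{\ge0}$ are generated by the $x_i(s)$, respectively the $y_i(s)$, with $s\ge0$. We use two facts from \cite[Sections~2 and~4]{Lus}: the monoid $U_{\ge0}$ is closed in $U$, and
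\begin{equation}\label{eq:Gauss}
U^-_{\ge0}\,U_{\ge0}\subset U_{\ge0}\,T_{>0}\,U^-_{\ge0}.
\end{equation}

Let $\Delta_i^+$ be the diagonal matrix coefficient of the highest weight vector in the irreducible representation of highest weight $\omega_i$. Let $\Delta_i^-$ be that of the lowest weight vector in the irreducible representation of lowest weight $-\omega_i$. For $j\ne i$, the group $\iota_j(\SL_2)$ fixes these vectors and their dual functionals. Hence
\[ \Delta_i^+(g(l,m))=l_i,\qquad\Delta_i^-(g(l,m))=m_i, \]
and $l,m$ are regular functions on $\cP$. They determine $N\in\cP$, because the centralizer of the regular unipotent element $u$ lies in $B^-$ and so meets $U$ trivially. We also have
\begin{equation}\label{eq:Delta}
\Delta_i^-(ahb)=\Delta_i^-(h)\,\Delta_i^-(b)\qquad\text{for }a\in U,\ h\in G,\ b\in B^-.
\end{equation}

When all $m_i$ are nonzero, we write $g[p,m]$ for $g(l,m)$ with $l_i=(1-p_i)/m_i$. Define
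\begin{gather*}
\sigma_i=\frac{p_i}{m_i}\prod_{j<i,\ j\sim i}m_j,\qquad a=x_r(\sigma_r)\cdots x_1(\sigma_1)\in U,\\
b_i=\iota_i\begin{pmatrix}1/m_i&0\\1&m_i\end{pmatrix},\qquad b=b_1\cdots b_r\in B^-.
\end{gather*}

\begin{lemma}\label{lem:LR}
We have $g[p,m]=a^{-1}b$ and $g[\Phi(p,m)]=ba^{-1}$.
\end{lemma}

\begin{proof}
Let $(p',m')=\Phi(p,m)$. In $\SL_2$,
\begin{align*}
\begin{pmatrix}1&-p_i/m_i\\0&1\end{pmatrix}\begin{pmatrix}1/m_i&0\\1&m_i\end{pmatrix}&=\begin{pmatrix}(1-p_i)/m_i&-p_i\\1&m_i\end{pmatrix},\\
\begin{pmatrix}1/m_i&0\\1&m_i\end{pmatrix}\begin{pmatrix}1&-p_i'm_i\\0&1\end{pmatrix}&=\begin{pmatrix}1/m_i&-p_i'\\1&m_i'\end{pmatrix}.
\end{align*}
Here $1/m_i=(1-p_i')/m_i'$; if some $m_i'$ vanishes, we understand $g[p',m']$ as $g(l',m')$ with $l_i'=1/m_i$. So the two elements in the statement are the ordered products $\prod_ix_i(-p_i/m_i)\,b_i$ and $\prod_ib_i\,x_i(-p_i'm_i)$.

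For $j\ne i$ the element $y_j(s')$ commutes with $x_i(s)$, and therefore $b_jx_i(s)=x_i(m_j^{-c_{ij}}s)\,b_j$. In the first product, move each $x_i$ to the left across the $b_j$ with $j<i$. In the second, move each $x_i$ to the right across the $b_j$ with $j>i$. In both cases its parameter becomes $-\sigma_i$.
\end{proof}

Along an orbit of $\Phi$ we write $g(k)$, $\sigma_i(k)$, $a(k)$ and $b(k)$ for the elements attached to $(p(k),m(k))$. The next theorem contains Theorem~\ref{thm:B}.

\begin{thm}\label{thm:TP}
Let $p\ge0$, and consider the orbit of $(p,\mathbf m(p))$. The infinite product
\[ N_p=\lim_{k\to\infty}a(k)\cdots a(1)\,a(0) \]
converges to a point of $\cP\cap U_{\ge0}$, at which $l_i=\phi_p(L_i)$ and $m_i=\phi_p(M_i)$. The map $p\mapsto N_p$ is a homeomorphism $\R^r_{\ge0}\to\cP\cap U_{\ge0}$, with inverse given by $p_i=1-l_im_i$.
\end{thm}

\begin{proof}
\emph{Convergence.} Since $m(k)\ge\one$, we have
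\[ 0\le\sigma_i(k)\le\frac{p_i(k)}{m_i(k)}\prod_{j\sim i}m_j(k)=p_i(k+1)\,m_i(k)=m_i(k)-m_i(k+1). \]
Hence $\sum_{k\ge k_0}\sigma_i(k)\le m_i(k_0)-1$. The right side is continuous in $p$, and it decreases to $0$ as $k_0\to\infty$, by Proposition~\ref{prop:orbit}. By Dini's theorem it tends to $0$ locally uniformly in $p$. So the product converges locally uniformly in any faithful representation of $G$. Its limit $N_p$ is continuous in $p$, and it lies in the closed monoid $U_{\ge0}$.

Lemma~\ref{lem:LR} gives $g(k+1)=a(k)g(k)a(k)^{-1}$, and Proposition~\ref{prop:orbit} gives $g(k)\to g[0,\one]=u$. Thus $N_p^{-1}uN_p=g[p,\mathbf m(p)]$. So $N_p\in\cP$, and by \eqref{eq:LM} its parameters are as stated.

\emph{Surjectivity.} Let $N\in\cP\cap U_{\ge0}$. Write $g=N^{-1}uN=g(l,m)$ and $p_i=1-l_im_i$. For $k\ge0$ put
\[ f_i(k)=\Delta_i^-(g^k)=\Delta_i^-(u^kN). \]
This is a polynomial in $k$, because $u$ is unipotent. It is positive for every integer $k\ge0$, by \eqref{eq:Gauss} and \eqref{eq:Delta}.

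We claim that the orbit of $(p,m)$ is defined for all $k$, with $m_i(k)=f_i(k+1)/f_i(k)>0$. This holds for $k=0$. If it holds for all indices below $k$, then $(p(k),m(k))$ is defined, and repeated use of Lemma~\ref{lem:LR} gives
\[ g^{k+1}=a(0)^{-1}\cdots a(k-1)^{-1}\,g(k)\,b(k-1)\cdots b(0). \]
Since $\Delta_i^-(b(j))=m_i(j)$, equation \eqref{eq:Delta} gives $f_i(k+1)=m_i(k)\cdots m_i(0)$. This proves the claim, and it shows that $\tau_i=f_i$.

A polynomial that is positive at all nonnegative integers is log-concave for large arguments. By \eqref{eq:tau} we get $p_i(k)\ge0$ for large $k$, and hence $p_i\ge0$. Also $\frac1k\log\tau_i(k)\to0$. The orbit is thus admissible, and Proposition~\ref{prop:orbit} gives $m=\mathbf m(p)$. So $N$ and $N_p$ have the same parameters, and $N=N_p$.

The continuous maps $p\mapsto N_p$ and $N\mapsto(1-l_im_i)_i$ are therefore inverse to each other.
\end{proof}

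The dynamics used above is well known in other contexts. Equations \eqref{eq:tau} form the $Q$-system
\[ \tau_i(k)^2-\tau_i(k+1)\tau_i(k-1)=p_i\prod_{j\sim i}\tau_j(k). \]
Lemma~\ref{lem:LR} is an instance of the factorization dynamics of Coxeter--Toda lattices \cite{HKKR}, whose relation to $Q$-systems is studied in \cite{Wil}. The recursion (J1) was found for $q$-Toda eigenfunctions in \cite{FFJMM}. The uniqueness argument in Proposition~\ref{prop:orbit} is a half-infinite version of the convexity argument for Nahm's equations; see \cite{Zag}. In type A, the link between $\QK(\Fl(n))$ and unipotent Lax matrices of the relativistic Toda lattice is developed in \cite{IIM}. The Chevalley formula of \cite{LNS} is used to derive relations in $\QK_T(G/B)$ in \cite{BHIKY}.

\section{The totally positive solution of the Whitney relations}\label{sec:Whitney}

\subsection{The Whitney matrix}
Let $X=\Fl(n)$, with tautological bundles $0=\cS_0\subset\cS_1\subset\dots\subset\cS_n=\C^n$. Then $L_j=\det\cS_j$. The quantum K-Whitney relations, proved by Huq-Kuruvilla \cite{HK}, state that for $1\le j\le n-1$
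\begin{equation}\label{eq:Whitney}
\lambda_y(\cS_{j+1})=\lambda_y(\cS_j)+\frac{y}{1-q_j}\,(\cS_{j+1}/\cS_j)\star\bigl(\lambda_y(\cS_j)-q_j\lambda_y(\cS_{j-1})\bigr).
\end{equation}
By \cite[Section~5.2]{GMSXZZ} they give a presentation of $\widehat{\QK}(X)$. For a real character $\psi$ of $\QK(X)$, define the monic polynomials
\[ F_j(x)=\sum_{k=0}^j(-1)^k\,\psi(\wedge^k\cS_j)\,(1+x)^{j-k}. \]
Note that $F_n=x^n$. The \emph{Whitney matrix} $N(\psi)$ is the upper unitriangular matrix whose columns are the coefficient vectors of $F_0,\dots,F_{n-1}$ in the basis $1,x,\dots,x^{n-1}$. For $\SL_n$, the monoid $U_{\ge0}$ consists of the upper unitriangular matrices all of whose minors are nonnegative.

\begin{cor}\label{cor:Whitney}
We have $N(\phi_p)=N_p$ for all $p\ge0$. Conversely, let $\psi$ be a real character of $\QK(\Fl(n))$ with $\psi(q_j)\notin\{0,1\}$ for all $j$. If all minors of $N(\psi)$ are nonnegative, then $\psi$ is positive on all quantum parameters and all Schubert classes.
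\end{cor}

\begin{proof}
Let $\psi$ be a real character, and let $p_j,l_j,m_j$ be its values on $q_j,L_j,M_j$. Assume that all $p_j\ne1$, so that $l_j$ and $m_j$ are nonzero. Put $m_0=m_n=l_n=1$, $p_n=0$ and $\xi=1+x$. Substitute $y=-1/\xi$ in \eqref{eq:Whitney} and multiply by $\xi^{j+1}$. Evaluation at $\xi=0$ identifies $\psi(\cS_{j+1}/\cS_j)/(1-p_j)$ with $l_{j+1}/l_j$. Thus $F_0=1$, $F_1=\xi-l_1$, and
\begin{equation}\label{eq:three}
F_{j+1}=\xi F_j-\frac{l_{j+1}}{l_j}\,(F_j-p_j\xi F_{j-1}).
\end{equation}

Define monic polynomials $\tilde F_j$ and $R_j$ by $\tilde F_0=R_0=1$ and
\begin{equation}\label{eq:two}
\xi\tilde F_j=R_{j+1}+\frac{m_j}{m_{j+1}}R_j,\qquad\tilde F_{j+1}=R_{j+1}+p_{j+1}\frac{m_j}{m_{j+1}}R_j.
\end{equation}
These equations give $\tilde F_{j+1}=\xi\tilde F_j-l_{j+1}m_jR_j$ and $\tilde F_j-p_j\xi\tilde F_{j-1}=l_jm_jR_j$. So $\tilde F_j$ satisfies \eqref{eq:three} with the same initial values. Hence $\tilde F_j=F_j$ and $R_n=x^n$.

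On $\R[x]/(x^n)$, multiplication by $\xi$ has matrix $u$. Let $R$ be the matrix with columns $R_0,\dots,R_{n-1}$. For $\SL_n$, the matrix $a$ of Lemma~\ref{lem:LR} is upper bidiagonal, with superdiagonal entries $p_jm_{j-1}/m_j$. The matrix $b$ is lower bidiagonal, with diagonal entries $m_{j-1}/m_j$ and subdiagonal entries $1$. So \eqref{eq:two} reads $uN(\psi)=Rb$ and $N(\psi)=Ra$. Therefore $N(\psi)^{-1}uN(\psi)=a^{-1}b=g(l,m)$.

For $\psi=\phi_p$ this shows that $N(\phi_p)=N_p$ when all $p_j\ne1$, and by continuity for all $p$. Now let $\psi$ be as in the second assertion. Theorem~\ref{thm:TP} gives $p\ge0$ and $m=\mathbf m(p)$. Then $p>0$ and $\psi(M)=\phi_p(M)$, so $\psi=\phi_p$ by Theorem~\ref{thm:open}.
\end{proof}

\subsection{An example for $\QK(\Fl(3))$}
For $n=3$, the recursion \eqref{eq:two} and the condition $F_3=x^3$ give
\[ l_1+l_2m_1+m_2=3,\qquad l_2+l_1m_2+m_1=3,\qquad l_im_i=1-p_i. \]
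For $p>0$ put $c_1=(p_1^2p_2)^{1/3}$ and $c_2=(p_1p_2^2)^{1/3}$. Let $\theta$ be a root of
\[ \theta(\theta+1)=\frac1{c_1}+\frac1{c_2}. \]
Then $l_i=1-c_i\theta$ and $m_i=1+c_i(\theta+1)$ solve the equations, and the associated matrix is
\[ N=\begin{pmatrix}1&c_1\theta&c_2\\0&1&c_2(\theta+1)\\0&0&1\end{pmatrix}. \]
Its upper right $2\times2$ minor is $c_1$. So $N$ is totally nonnegative exactly when $\theta$ is the positive root, and for this root $\phi_p(\cO^{s_i})=c_i\theta$. At $p=\one$ we have $\theta=1$. The matrix $N$ is then Pascal's triangle, and $\phi_p$ is the Euler characteristic.

\end{document}
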